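\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}

\title{\bf How Much Confounding Can Two Negative Controls Remove?\\ An Exact Threshold for Test-Negative Design Studies}
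\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Test-negative design studies of vaccine effectiveness are exposed to both unmeasured confounding and selection bias. A negative control exposure and a negative control outcome can remove both biases. Existing identification results require each control to have at least as many levels as the unmeasured confounder, yet the controls used in practice are often binary. We determine the exact limit under the homogeneous odds ratio model of that literature. Let vaccination have $m$ levels, the diagnosis $n$ levels, and the two controls $r$ and $s$ levels, all at least two. Let the confounder have an unknown number $k$ of classes. We prove that the causal odds ratios are generically identified if and only if
\[
k<\min(mr,ns)\quad\text{and}\quad (mr-k)(ns-k)>(m-1)(n-1).
\]
No completeness condition is imposed, and no confounding bridge function need exist. With binary vaccination and outcome, two $r$-level controls remove $2r-2$ classes instead of $r$. Two binary controls remove a confounder with any finite number of classes, once vaccination and diagnosis have that many levels. The observed distribution also reveals, generically, whether the threshold is met. We give an efficient estimator and a specification test that do not require knowing $k$.
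\end{abstract}

\section{Introduction}

\subsection{Test-negative design studies of vaccine effectiveness}

A test-negative design (TND) study enrolls patients who seek care for similar symptoms, and compares vaccination histories across their test results \cite{JN,STC}. Restricting to care seekers reduces confounding of vaccine effectiveness (VE), but need not remove it. Healthcare seeking behavior, occupation and previous infection may each affect vaccination, infection and the decision to be tested.

Li, Shi, Miao and Tchetgen Tchetgen \cite{LiA} showed that a pair of negative control variables can correct the resulting confounding and selection bias. They later gave doubly robust estimators for general outcome-dependent sampling \cite{LiB}. Their identification conditions require controls that are at least as rich as the confounder. This is demanding. The three factors just listed form eight latent classes even if each is binary, while the binary controls in the application of \cite{LiA} accommodate two.

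\subsection{Negative control methods}

Negative controls were first used to detect bias \cite{LTC}. Their use for identification goes back to Kuroki and Pearl \cite{KP} and Miao, Geng and Tchetgen Tchetgen \cite{MGT}, and has developed into proximal causal inference \cite{Shi,Cui}. That theory rests on rank or completeness conditions, or on the existence of confounding bridge functions \cite{KMU}. For a confounder with $k$ classes and controls with $r$ and $s$ levels, the usual conditions require
\begin{equation}\label{eq:old}
k\le\min(r,s).
\end{equation}

Several papers study what happens when such conditions fail. Proximal estimators are then generally biased \cite{Cob}, although bounds are available \cite{Gha}. Miao et al.\ \cite{MGT} pool the treatment with a coarse negative control exposure to test the causal null. Deaner \cite{Dea} uses rank restrictions to learn the number of confounders in linear models. Array decompositions can tolerate some coarse proxies, but they need at least three conditionally independent measurements of the confounder \cite{AMR,GOS}.

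We replace \eqref{eq:old} by a necessary and sufficient condition, in the odds ratio model of \cite{LiA}. The idea is to arrange the data in one matrix. Its rows are indexed by vaccination and the negative control exposure, and its columns by diagnosis and the negative control outcome. Confounding and selection contribute a matrix of rank $k$. The causal effect multiplies its blocks by unknown numbers. We determine exactly when those numbers can be recovered. The answer grows with the numbers of vaccine regimens and diagnoses, so it is not bounded by any function of $r$ and $s$.

Our identification statements are generic, as is customary for latent class models \cite{AMR}: they hold outside a set of parameters of Lebesgue measure zero. The threshold is an analogue of the Ledermann bound in factor analysis, for which generic local and global identification were proved by Shapiro \cite{Sha} and by Bekker and ten Berge \cite{BtB}. With one control absent, our matrix problem becomes projective reconstruction in computer vision, studied in arbitrary dimension by Hartley and Schaffalitzky \cite{HS}. Our proof borrows from rigidity theory the principle that equivalent generic configurations have the same stresses \cite{Con}, which has also been used in matrix completion \cite{SC}.

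\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:selection} state the model and derive its matrix form. Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:est} treats estimation, and Section~\ref{sec:cov} measured confounders. Section~\ref{sec:app} evaluates the threshold for several study designs, and Section~\ref{sec:disc} discusses its limitations. All proofs are in the appendices.

\section{Method}

\subsection{Preliminary: notation and the causal parameter}\label{sec:prelim}

Let $A\in\{0,\dots,m-1\}$ be the vaccination history, with $A=0$ for the unvaccinated. Its levels may record product, dose or time since vaccination. Let $Y\in\{0,\dots,n-1\}$ be the diagnosis, with $Y=0$ for a negative test. Its other levels may record pathogens or variants. The population may contain further outcome states, such as having no illness, that are never sampled. Let $Y(a)$ be the potential outcome, $U\in\{1,\dots,k\}$ the unmeasured confounder, and $S$ the indicator of selection into the study.

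We also observe a negative control exposure (NCE) $Z\in\{1,\dots,r\}$ and a negative control outcome (NCO) $W\in\{1,\dots,s\}$. Throughout, $m,n,r,s\ge2$. Measured confounders are suppressed until Section~\ref{sec:cov}.

\begin{assumption}[Consistency, latent exchangeability and positivity]\label{as:causal}
$Y=Y(A)$, and $A\indep Y(a)\mid U$ for every $a$. Every value of $(A,Z,Y,W,U)$ has positive probability given $S=1$.
\end{assumption}

\begin{assumption}[Homogeneous odds ratios]\label{as:or}
There are constants $\theta_{ay}$ such that, for all $a,y,u$,
\[
\frac{\Pr\{Y(a)=y\mid U=u\}\,/\,\Pr\{Y(a)=0\mid U=u\}}{\Pr\{Y(0)=y\mid U=u\}\,/\,\Pr\{Y(0)=0\mid U=u\}}=\theta_{ay}.
\]
\end{assumption}

The target is the table $\theta$ of causal odds ratios. It lies in the set $T_+$ of positive $m\times n$ arrays $t$ with $t_{a0}=t_{0y}=1$, which has dimension
\[
D=(m-1)(n-1).
\]
Baseline risks may depend on $U$ in any way.

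Suppose that $Y=0$ denotes an illness that vaccination does not affect. Then $\theta_{ay}$ is the marginal causal risk ratio $\Pr\{Y(a)=y\}/\Pr\{Y(0)=y\}$. In that case $1-\theta_{ay}$ is the population VE of regimen $a$ against diagnosis $y$, with no rare disease approximation \cite{JN,LiB}.

\subsection{Selection bias and the matrix form of the model}\label{sec:selection}

\begin{assumption}[Selection]\label{as:sel}
$\Pr(S=1\mid A=a,Y=y,U=u)=\sigma_1(a,u)\,\sigma_2(y,u)$ for unknown functions $\sigma_1$ and $\sigma_2$.
\end{assumption}

\begin{assumption}[Negative controls]\label{as:nc}
$Z\indep(Y,S)\mid A,U$ and $W\indep(A,Z,S)\mid Y,U$.
\end{assumption}

Assumption~\ref{as:sel} lets testing depend on vaccination, infection and the confounder. It excludes only a multiplicative interaction between the first two. Assumption~\ref{as:nc} permits any association between $Z$ and $A$, and between $W$ and $Y$, given $U$. For binary $A$ and $Y$, our four assumptions correspond to Assumptions 1, 2$'$, 3$'$, 4 and 6$'$ of \cite{LiA}. We omit the assumptions of that paper on the existence and uniqueness of a bridge function.

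Let $\Pi$ be the $mr\times ns$ matrix of observed probabilities,
\[
\Pi_{(a,z),(y,w)}=\Pr(A=a,Z=z,Y=y,W=w\mid S=1).
\]
Any $mr\times ns$ matrix $M$ consists of $r\times s$ blocks $M_{ay}$. For an $m\times n$ array $t$, write $t\circ M$ and $M/t$ for the matrices with blocks $t_{ay}M_{ay}$ and $M_{ay}/t_{ay}$.

\begin{proposition}\label{prop:factor}
Under Assumptions~\ref{as:causal}--\ref{as:nc}, there are entrywise positive matrices $F\in\R^{mr\times k}$ and $G\in\R^{ns\times k}$ such that
\begin{equation}\label{eq:factor}
\Pi\ \propto\ \theta\circ(FG^T).
\end{equation}
Conversely, every $\theta\in T_+$ and every such $F,G$ arise from a model satisfying these assumptions.
\end{proposition}

The proof is in Appendix~\ref{app:factor}. Let $\Theta_k$ be the set of all such triples $(\theta,F,G)$, equipped with Lebesgue measure. Two parameters are \emph{observationally equivalent} if they give the same $\Pi$.

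\subsection{Removing unmeasured confounding beyond completeness}\label{sec:main}

For binary $A$, a treatment confounding bridge function in the sense of \cite[Assumption 5$'$]{LiA} exists exactly when the vector of column sums of $F$ lies in the row space of each $r\times k$ block of $F$. If $k>r$, this fails for almost every $F$. The outcome bridge function of \cite{LiB} fails to exist in the same way if $k>s$. So for $k>\max(r,s)$ there is generically no bridge function to estimate.

What remains is the restriction $\rank(\Pi/\theta)\le k$. Define
\[
e_k=(mr-k)_+(ns-k)_+-(m-1)(n-1),\qquad k^*=\max\{k:e_k>0\},
\]
where $x_+=\max(x,0)$. Thus $e_k$ is the number of equations in the rank restriction minus the number of unknown odds ratios. It is nonincreasing in $k$, and $e_1>0$.

\begin{theorem}[Identification threshold]\label{thm:main}
Let $m,n,r,s\ge2$ and $k\ge1$. The following hold for almost every parameter in $\Theta_k$.
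\begin{enumerate}[(a)]
\item If $e_k>0$, then $\rank(\Pi/\theta)=k$, and $\rank(\Pi/t)>k$ for every other $t\in T_+$. Hence
\[
\theta=\operatorname*{arg\,min}_{t\in T_+}\rank(\Pi/t),\qquad k=\min_{t\in T_+}\rank(\Pi/t).
\]
Moreover, $\theta$ is a rational function of $\Pi$, and this function depends only on $(m,n,r,s,k)$.
\item If $e_k=0$, only finitely many $t\in T_+$ satisfy $\rank(\Pi/t)\le k$.
\item If $e_k<0$, the observationally equivalent parameters in $\Theta_k$ have a continuum of values of $\theta$.
\item If $e_k\le0$, then $\rank(\Pi/t)>k^*$ for every $t\in T_+$.
\end{enumerate}
\end{theorem}

Part (a) is a global statement. Every model with at most $k$ classes that reproduces $\Pi$, generic or not, has the true odds ratios. Parts (a) and (d) together remove the need to know $k$. One computes the minimum rank. If it is at most $k^*$, its minimizer is the causal effect. Otherwise the confounder has more than $k^*$ classes. No other rule has a wider range of validity.

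\begin{corollary}[Unknown number of classes]\label{cor:iff}
Fix $k$. The following are equivalent.
\begin{enumerate}[(i)]
\item There are null sets $E_l\subset\Theta_l$, $l\ge1$, such that each parameter in $\Theta_k\setminus E_k$ has the same $\theta$ as every observationally equivalent parameter in $\bigcup_l(\Theta_l\setminus E_l)$.
\item $k<\min(mr,ns)$ and $(mr-k)(ns-k)>(m-1)(n-1)$.
\end{enumerate}
\end{corollary}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:iff} in Appendices~\ref{app:rigid} and~\ref{app:main}. A count of equations does not by itself give uniqueness. If $s=1$, $r=2$ and $m=k\ge3$, the scaling problem has two algebraic solutions however large $n$ is \cite{HS}. The theorem says that there are no such exceptions when both controls are present. Its proof treats small ranks directly. It then transfers uniqueness from the small rank $\min(mr,ns)-k$ to the large rank $k$ by a duality argument.

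\begin{example}[Binary vaccination and outcome]
Let $m=n=2$ and $r=s$, so that $k^*=2r-2$. For $k\ge r$ the four blocks of $\Pi$ are generically invertible. Define the matrix cross-product ratio
\[
C=\Pi_{11}\Pi_{01}^{-1}\Pi_{00}\Pi_{10}^{-1}.
\]
Products of this form also appear in the identification of dynamic latent variable models \cite{HuS}. Taking a Schur complement gives $\rank(\Pi/t)=r+\rank(C-t_{11}I)$. In the classical case $k=r$, we have $C=\theta_{11}I$. For $r<k\le2r-2$, no bridge function exists, but $\theta_{11}$ is the only eigenvalue of $C$ with geometric multiplicity $2r-k$. For $k=2r-1$, every positive eigenvalue satisfies the rank restriction.
\end{example}

\begin{example}[Binary negative controls]
Let $r=s=2$ and $m=n$. The condition reads $2m-k>m-1$, so $k^*=m$. Two binary controls identify all $(m-1)^2$ odds ratios under a confounder with $m$ classes. None of these odds ratios needs to be known in advance.
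\end{example}

\subsection{Estimation and inference}\label{sec:est}

Let $\widehat\Pi$ be the empirical table of $N$ independent subjects from the selected population. All its cells are positive with probability tending to one.

\begin{algorithm}[Minimum rank estimation]\label{alg}\leavevmode
\begin{enumerate}[1.]
\item For $l=1,\dots,k^*$, compute
\[
Q_l=N\inf\Big\{\sum_{\text{cells}}\frac{(\widehat\Pi-t\circ M)^2}{\widehat\Pi}\ :\ t\in T_+,\ M\in\R^{mr\times ns},\ \rank M\le l\Big\}.
\]
\item Let $\widehat k$ be the least $l$ with $Q_l\le\sqrt N$. If there is none, report that no model within the threshold fits.
\item Let $\widehat\theta$ be the value of $t$ that attains $Q_{\widehat k}$.
\end{enumerate}
\end{algorithm}

Suppose that $k\le k^*$. Take matrices whose columns are bases of the left and right null spaces of $\Pi/\theta$, and denote their rows by $b(a,z)\in\R^{mr-k}$ and $c(y,w)\in\R^{ns-k}$. Let $L\in\R^D$ collect the indicators $I(A=a,Y=y)$ for $a,y\ge1$. With expectations taken given $S=1$, put
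\[
\psi=\theta_{AY}^{-1}\,b(A,Z)\otimes c(Y,W),\qquad \Gamma=E[\psi L^T],\qquad \Omega=E[\psi\psi^T].
\]
The functions $b$ and $c$ take the place of bridge functions. The equation $E[\psi]=0$ remains true if either of them is replaced by an arbitrary function. This is an analogue of the double robustness in \cite{LiB}.

\begin{theorem}[Inference]\label{thm:est}
The following hold for almost every parameter in $\Theta_k$, as $N\to\infty$.
\begin{enumerate}[(a)]
\item Suppose $k\le k^*$. With probability tending to one, $\widehat k=k$ and $\widehat\theta$ exists and is unique. The statistic $Q_{\widehat k}$ converges in distribution to $\chi^2$ with $e_k$ degrees of freedom, and
\[
\sqrt N\,(\log\widehat\theta_{ay}-\log\theta_{ay})_{a,y\ge1}\ \xrightarrow{d}\ \mathcal N\big(0,(\Gamma^T\Omega^{-1}\Gamma)^{-1}\big).
\]
This covariance is the efficiency bound in the model with $k$ known.
\item Suppose $k>k^*$. With probability tending to one, Algorithm~\ref{alg} reports that no model fits.
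\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:est}, combines the geometry behind Theorem~\ref{thm:main} with the classical minimum chi-square argument. Plug-in estimates of $\Gamma$ and $\Omega$ give Wald intervals for each VE. The statistic $Q_l$ tests the $l$-class model, including homogeneity of the odds ratios.

\subsection{Accounting for measured confounders}\label{sec:cov}

If the assumptions hold given a discrete covariate $X$, the preceding results apply within each stratum. Both $\theta$ and $k$ may then vary with $X$. If instead the odds ratios are common to the strata, as in Assumption 3$'$ of \cite{LiA}, pooling raises the threshold to its largest possible value.

\begin{proposition}\label{prop:cov}
Suppose $X$ has $J$ levels, with tables $\Pi_x\propto\theta\circ(F_xG_x^T)$ that share $\theta$ and have $k$ classes each. The following hold for almost every parameter.
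\begin{enumerate}[(a)]
\item If $k<\min(mr,ns)$ and $J>D$, then $\theta$ is the only $t\in T_+$ with $\rank(\Pi_x/t)\le k$ for all $x$.
\item If $k\ge\min(mr,ns)$, then $\theta$ is not identified, whatever the value of $J$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:cov}. When $A,Y,Z,W$ are all binary, two strata suffice to remove a confounder with three classes.

\section{Application to study design}\label{sec:app}

Table~\ref{tab} compares $k^*$ with the limit \eqref{eq:old}. The third row uses variables recorded in the University of Michigan Health System study of \cite{LiA}. That study distinguishes four vaccine types and the unvaccinated, and lists six negative control conditions. Coding the NCO as the first listed condition that a patient has, or none, gives $s=7$. With the binary NCE and binary test result, $e_9=1\cdot5-4>0$.

Under our assumptions, these variables can therefore remove nine latent classes, which covers three binary confounders. The gain comes from keeping the vaccine types separate: if they are merged, $k^*$ falls to three. This is a statement about identification, and we have not reanalyzed the data.

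\begin{table}[ht]
\centering
\caption{Largest number of latent classes that can be removed within one covariate stratum.}\label{tab}
\begin{tabular}{lcccccc}
\hline
Design & $m$ & $n$ & $r$ & $s$ & Limit \eqref{eq:old} & $k^*$\\
\hline
All variables binary & 2&2&2&2&2&2\\
Five-level controls & 2&2&5&5&5&8\\
Michigan study variables & 5&2&2&7&2&9\\
Six regimens, ten diagnoses & 6&10&2&2&2&8\\
Square table & $m$&$m$&$r$&$r$&$r$&$m(r-1)$\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

Under homogeneous odds ratios, the amount of confounding that two negative controls can remove is set by the size of the whole observed table. Each new regimen or diagnosis adds unknown odds ratios, but it also adds information on the confounder. Nothing in the proofs is specific to vaccines. The results apply equally to cohort and case-control studies that satisfy Assumptions~\ref{as:causal}--\ref{as:nc}.

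There are three main limitations. First, we retain the assumptions of \cite{LiA} on homogeneity and selection, and we take the confounder to have finitely many classes. Second, genericity plays the role of a relevance condition. A confounder that is exactly unrelated to both controls lies in the exceptional set. Submodels with additional exact independences are also null sets, and need a separate analysis. Third, Theorem~\ref{thm:est} is pointwise. Large samples may be needed near the exceptional set or when $k$ is close to $k^*$, and the optimization in Algorithm~\ref{alg} is not convex. Finite-sample performance, and the threshold under effect modification by $U$, remain to be studied.

\appendix

\section{Proof of Proposition~\ref{prop:factor}}\label{app:factor}

By Assumptions~\ref{as:causal} and~\ref{as:or},
\[
\Pr(y\mid a,u)=\theta_{ay}\Pr(Y=0\mid a,u)\,o(y,u),\qquad o(y,u)=\frac{\Pr(Y=y\mid A=0,u)}{\Pr(Y=0\mid A=0,u)}.
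\]
By Assumption~\ref{as:nc}, $\Pr(z,w\mid a,y,u,S=1)=\Pr(z\mid a,u)\Pr(w\mid y,u)$. Together with Assumption~\ref{as:sel}, this gives \eqref{eq:factor} with
\[
F_{(a,z),u}=\Pr(a,z,u)\Pr(Y=0\mid a,u)\,\sigma_1(a,u),\qquad
G_{(y,w),u}=o(y,u)\Pr(w\mid y,u)\,\sigma_2(y,u).
\]
For the converse, take $S\equiv1$ and $\Pr(a,z,y,w,u)\propto\theta_{ay}F_{(a,z),u}G_{(y,w),u}$. Under this law, $Z\indep(Y,W)\mid A,U$ and $W\indep(A,Z)\mid Y,U$, and the odds ratios given $U$ equal $\theta$. Generating $Y(a)$ from $\Pr(y\mid a,u)$, independently of $(A,Z)$ given $U$, completes the model. \qed

\section{Recovering the block scales of a low-rank matrix}\label{app:rigid}

\subsection{Definitions and a first lemma}

We work over $\C$. A property holds for a \emph{general} point of an irreducible variety if it holds on a dense Zariski-open subset. Orthogonality is always bilinear, and $\langle\Lambda,M\rangle=\operatorname{tr}(\Lambda^TM)$. We use standard facts on constructible sets, fiber dimensions and determinantal varieties \cite{Har}.

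Let $1\le k<\min(mr,ns)$, and put
\[
p=mr-k,\qquad q=ns-k,\qquad e=pq-D.
\]
The variety $\cR_k$ of $mr\times ns$ matrices of rank at most $k$ is irreducible of codimension $pq$, and its singular locus is $\cR_{k-1}$. Let $M$ have rank $k$, column space $V$ and row space $V^\sharp$. The tangent space of $\cR_k$ at $M$ is $V\otimes\C^{ns}+\C^{mr}\otimes V^\sharp$. Its orthogonal complement is $\{\Lambda:M^T\Lambda=0,\ M\Lambda^T=0\}$.

Let $T$ be the group of arrays $t\in(\C\setminus\{0\})^{m\times n}$ with $t_{a0}=t_{0y}=1$, and write $\mathbf 1$ for its identity. Let $\ft$ be the $D$-dimensional space of arrays $\gamma$ with $\gamma_{a0}=\gamma_{0y}=0$. For a matrix $M$ of rank $k$, we make three definitions.
\begin{itemize}
\item A \emph{stress} of $M$ is an element of
\[
\St(M)=\{\Lambda: M^T\Lambda=0,\ M\Lambda^T=0,\ \langle\Lambda,\gamma\circ M\rangle=0\text{ for all }\gamma\in\ft\}.
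\]
Every stress has rank at most $p$.
\item $M$ is \emph{regular} if $\gamma\circ M$ is tangent to $\cR_k$ at $M$ for no nonzero $\gamma\in\ft$. Equivalently, $\dim\St(M)=e$. This is an open condition.
\item $M$ is \emph{rigid} if $t=\mathbf 1$ is the only $t\in T$ with $\rank(t\circ M)\le k$. This is a constructible condition.
\end{itemize}

\begin{theorem}\label{thm:alg}
Let $m,n,r,s\ge2$. If $e\ge0$, a general matrix of rank $k$ is regular. If $e>0$, it is also rigid.
\end{theorem}

Let $\varphi:T\times\cR_k\to\C^{mr\times ns}$ be the map $\varphi(t,M)=t\circ M$. Let $\cO_k$ be the Zariski closure of its image. It is irreducible and invariant under $T$. The first lemma does not use the equality of the block sizes.

\begin{lemma}\label{lem:fiber}
Suppose a general matrix of rank $k$ is regular. Then $\cO_k$ has codimension $e$, and the following hold.
\begin{enumerate}[(a)]
\item A general $M\in\cR_k$ is a smooth point of $\cO_k$.
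\item For a general $M\in\cR_k$, only finitely many $t\in T$ satisfy $t\circ M\in\cR_k$. Each such $t\circ M$ has rank $k$ and is regular.
\item If a regular $M$ of rank $k$ is a smooth point of $\cO_k$, the orthogonal complement of the tangent space of $\cO_k$ at $M$ is $\St(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M$ of rank $k$, the differential of $\varphi$ at $(t,M)$ is $(\gamma,\dot M)\mapsto t\circ(\gamma\circ M+\dot M)$. It is injective exactly when $M$ is regular. This gives $\dim\cO_k=\dim\cR_k+D$, and it gives (c).

A proper closed $T$-invariant subset of $\cO_k$ cannot contain $\cR_k$, so it misses a general $M\in\cR_k$. Applying this to the singular locus gives (a). Now let $E\subset\cR_k$ be the set of matrices that have lower rank or are not regular. The closure of $\varphi(T\times E)$ is $T$-invariant and has smaller dimension than $\cO_k$. Hence, for general $M$, no $t\circ M$ lies in $E$. The differential of $\varphi$ is then injective at every point $(t^{-1},t\circ M)$ of $\varphi^{-1}(M)$. So this fiber is finite, which proves (b).
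\end{proof}

From now on, a vector $\tau\in\C^m$ also denotes the diagonal matrix that multiplies coordinate $(a,z)$ of $\C^{mr}$ by $\tau_a$.

\subsection{Small rank}

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:alg} holds if $p\ge m-1$ and $q\ge n-1$.
\end{lemma}

\begin{proof}
Take $v\in\C^{mr}$ with no zero entry. The space $\{\tau v:\tau\in\C^m\}$ has dimension $m$. Since $k-1+m\le mr$, there is a $k$-dimensional space $V$ containing $v$ such that
\begin{equation}\label{eq:const}
\tau v\in V\quad\text{only if $\tau$ is constant.}
\end{equation}
Choose $v^\sharp\in V^\sharp\subset\C^{ns}$ in the same way. For $M\in V\otimes V^\sharp$, consider the linear map
\[
\ft\to(\C^{mr}/V)\otimes(\C^{ns}/V^\sharp),\qquad\gamma\mapsto[\gamma\circ M].
\]
At $M=v\otimes v^\sharp$ it is a tensor product of two injective maps. It is therefore injective for a general $M\in V\otimes V^\sharp$. Such an $M$ has rank $k$ and is regular. This argument needs only that every block be nonempty.

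Now suppose $e>0$. After transposing if necessary, we have $q\ge n$. Write $M=[M^-,v]$, where $v$ is the last column. All blocks of $M^-$ are nonempty because $s\ge2$, and $q-1\ge n-1$. So a general $M^-$ of rank $k$ is regular, and Lemma~\ref{lem:fiber}(b) applies to it. Fix a general $M^-$, with column space $V$. We may assume that the first column of each of its $n$ column blocks satisfies \eqref{eq:const}, as this is a nonempty open condition. The last column $v$ ranges freely over $V$.

Only finitely many $t$ satisfy $\rank(t\circ M^-)\le k$. For each of them, put $\tilde t_{ay}=t_{ay}/t_{a,n-1}$. This row scaling changes no ranks, and $\tilde t$ leaves $v$ unchanged. Let $V_t$ be the column space of $\tilde t\circ M^-$, which has dimension $k$. Then $\rank(t\circ M)\le k$ if and only if $v\in V_t$. If $V_t\ne V$, a general $v\in V$ violates this. If $V_t=V$, then \eqref{eq:const} makes every column of $\tilde t$ constant, so $t=\mathbf 1$. Rigid matrices are therefore dense in $\cR_k$. A dense constructible set contains a dense open set.
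\end{proof}

\subsection{Large rank: a dimension estimate}

Suppose that $e\ge0$ and that Lemma~\ref{lem:small} does not apply. If $p\le m-2$, then $k\ge2m-p\ge p+4$. Likewise $q\le n-2$ gives $k\ge q+4$. After transposing if necessary, we may therefore assume for the rest of this appendix that
\begin{equation}\label{eq:large}
1\le p\le q,\qquad k\ge p+2,\qquad pq\ge D.
\end{equation}

Let $V\subset\C^{mr}$ be a general subspace of dimension $k$, and let $P=V^\perp$, which has dimension $p$. Then $V$ projects isomorphically onto any $k$ coordinates, and $P$ onto any $p$ coordinates. Let $\cF$ be the $kp$-dimensional space of bilinear forms on $V\times P$. For $\tau\in\C^m$, define $B(\tau)\in\cF$ by
\[
B(\tau)(v,u)=v^T\tau u.
\]
Constant vectors give the zero form, so $B$ is defined on the space $\fd=\C^m/\C(1,\dots,1)$ of dimension $m-1$. Put $\cB=B(\fd)$.

Call $\tau\in\fd$ \emph{sparse} if it has a representative whose support $\mathcal A\subset\{0,\dots,m-1\}$ satisfies $r|\mathcal A|<p$. Otherwise call it \emph{dense}. The projection properties of $V$ and $P$ give two facts.
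\begin{itemize}
\item If $\tau$ is sparse with support $\mathcal A$, then $\rank B(\tau)=r|\mathcal A|$.
\item If $\tau$ is dense, then $P$ contains no eigenvector of $\tau$. Indeed, every eigenvector vanishes on at least $p$ coordinates.
\end{itemize}
Since $B(\tau)=0$ means $\tau P\subset P$, these facts show that $B$ is injective on $\fd$.

\begin{lemma}\label{lem:trans}
Let $1\le k'\le k$ and $1\le p'\le p$. For general $V$, the set of triples $(V',P',\tau)$ such that $\tau$ is dense and $B(\tau)$ vanishes on $V'\times P'$ has codimension at least $k'p'$ in $\Gr(k',V)\times\Gr(p',P)\times\fd$.
\end{lemma}

\begin{proof}
Fix a dense $\tau$ and let $V$ vary among the subspaces with the projection properties above. The triples $(V,V',P')$ with $V'\subset V$ and $P'\subset V^\perp$ form a smooth variety, on which we impose $k'p'$ equations. We claim that their differentials are independent at every solution.

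An element $g\in GL_{mr}$ near the identity sends the triple to $(g^{-T}V,g^{-T}V',gP')$. Along $g=I+\epsilon E$, the derivative of the equations is the form $(v,u)\mapsto v^T(\tau E-E\tau)u$ on $V'\times P'$. Suppose these forms do not span all forms on $V'\times P'$. Then there is a nonzero matrix $K=\sum_l u_lv_l^T$, with $u_l\in P'$ and $v_l\in V'$, such that $\operatorname{tr}\{(\tau E-E\tau)K\}=0$ for every $E$. Hence $K\tau=\tau K$. The column space of $K$ is then a nonzero $\tau$-invariant subspace of $P$, and it contains an eigenvector. This contradiction proves the claim.

So the solutions have codimension $k'p'$ for each dense $\tau$. Let $\tau$ vary, and take the fiber over a general $V$.
\end{proof}

Let $\cF_i\subset\cF$ be the set of forms of rank exactly $i$. It is smooth of dimension $i(k+p-i)$. For $d\ge0$, let $\Sigma(i,d)\subset\cF/\cB$ be the constructible set of cosets that meet $\cF_i$ in a set of dimension $d$.

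\begin{lemma}\label{lem:count}
Assume \eqref{eq:large}, and let $V$ be general. If $\Sigma(i,d)$ is nonempty, then
\[
\dim\Sigma(i,d)+nd\le nsi.
\]
The inequality is strict if $1\le i<p$. It is also strict if $i=p$ and $e>0$.
\end{lemma}

\begin{proof}
For $i=0$, both sides vanish. For $i=p$, we have $\dim\Sigma(p,d)+d\le kp$ and $d\le m-1$. The left side is then at most $kp+D=nsp-e$. From now on, let $1\le i<p$ and $j=p-i$.

\smallskip\noindent\emph{Step 1: reduction.}
A form $H\in\cF_i$ has a left kernel $V'\subset V$ of dimension $k-i$ and a right kernel $P'\subset P$ of dimension $j$. The tangent space of $\cF_i$ at $H$ consists of the forms that vanish on $V'\times P'$. Put
\[
K(V',P')=\{\tau\in\fd:B(\tau)\text{ vanishes on }V'\times P'\}.
\]
Let $\kappa$ be the codimension of $\{(V',P'):\dim K(V',P')\ge d\}$ in $\Gr(k-i,V)\times\Gr(j,P)$. If $H$ lies on a $d$-dimensional component of $\cF_i\cap(H+\cB)$, then taking tangent spaces gives $\dim K(V',P')\ge d$. Since $\cF_i$ is a fiber bundle over the pairs of kernels,
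\[
\dim\Sigma(i,d)+d\le i(k+j)-\kappa.
\]
As $ns=k+q$, it suffices to prove
\begin{equation}\label{eq:goal}
(n-1)d<\kappa+i(q-j).
\end{equation}
This holds for $d=0$, because $q-j\ge i\ge1$. Assume $d\ge1$.

\smallskip\noindent\emph{Step 2: a bound on $d$.}
The projective closure of a $d$-dimensional subset of $\cF_i\cap(H+\cB)$ meets the hyperplane at infinity in dimension at least $d-1$. Its points there are forms in $\cB$ of rank at most $i$. Hence $d\le\dim\{\tau\in\fd:\rank B(\tau)\le i\}$.

The sparse elements of this set have dimension at most $i/r$. For each dense element, $B(\tau)$ vanishes on $V\times P'$ for some $P'\in\Gr(j,P)$. By Lemma~\ref{lem:trans} with $(k',p')=(k,j)$, the dense elements have dimension at most $m-1+ij-kj$. Therefore
\[
d\le m-1-j(k-i)\qquad\text{or}\qquad rd\le i.
\]

\smallskip\noindent\emph{Step 3: the case $d\le m-1-j(k-i)$.}
Since $p\ge2$ and $k-p\ge2$,
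\[
p(k-p+1)-(k+p)=(p-1)(k-p)-p\ge0.
\]
Hence $p(k-i)\ge k+p=mr>2(m-1)$, and so
\[
d<(m-1)\Big(1-\frac{2j}{p}\Big)\le(m-1)\Big(1-\frac jp\Big)\Big(1-\frac jq\Big).
\]
Multiply by $n-1$ and use $D\le pq$. This gives $(n-1)d<i(q-j)$, which implies \eqref{eq:goal}.

\smallskip\noindent\emph{Step 4: the case $rd\le i$.}
Here $2\le r<p$. We first show that
\begin{equation}\label{eq:rq}
rq\ge2(n-1).
\end{equation}
From $pq\ge D$ we get $rq\ge(n-1)\,r(m-1)/p$. Also $r(m-1)=k+p-r$, which is at least $2p$ if $r=2$ or if $k\ge2p$. In the remaining case, $r\ge3$ and $k<2p\le2q$. Then $2n\le k+q<3q\le rq$. This proves \eqref{eq:rq}.

It now suffices to show that
\begin{equation}\label{eq:kappa}
\kappa>rd(j-i)/2.
\end{equation}
Indeed, \eqref{eq:kappa}, $i\ge rd$, $p\le q$ and \eqref{eq:rq} give
\[
\kappa+i(q-j)>rd\Big(\frac{j-i}2+q-j\Big)=rd\Big(q-\frac p2\Big)\ge\frac{rdq}2\ge(n-1)d.
\]
Inequality \eqref{eq:kappa} is trivial if $j<i$, so assume $i\le j$. We split the pairs with $\dim K(V',P')\ge d$ into two sets and bound the codimension of each.

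\emph{Pairs for which $K(V',P')$ contains a dense element.} By Lemma~\ref{lem:trans}, they have codimension at least $j(k-i)-(m-1)$. Put $c=k-p-2\ge0$. Then $k-i=j+2+c$, and $m-1\le(k+p)/2-1=p+c/2\le2j+c/2$. The codimension is therefore at least $j^2$. This exceeds $rd(j-i)/2$, since $rd\le j$.

\emph{Pairs for which all of $K(V',P')$ is sparse.} The sparse elements form a finite union of linear spaces, one for each set $\mathcal A$ with $r|\mathcal A|<p$. So $K(V',P')$ lies in one of them. Take $\mathcal A$ minimal. Then $|\mathcal A|\ge d$, and some $\tau\in K(V',P')$ has support exactly $\mathcal A$. Put $\beta=r|\mathcal A|$, so that $rd\le\beta<i+j$.

Project onto the $\beta$ coordinates that belong to $\mathcal A$. Both $V$ and $P$ map onto $\C^\beta$, so the images of $V'$ and $P'$ have codimension at most $i$. These images are orthogonal for the nondegenerate form given by $\tau$, so their codimensions sum to at least $\beta$. Hence there are integers $0\le x,y\le i$ with $x+y=\beta$ such that the image of $V'$ has dimension at most $y$ and the image of $P'$ has dimension at most $x$.

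For fixed $(\mathcal A,x,y)$, these are rank conditions on the two separate Grassmannians. As $x,y\le j\le k-i$, their codimensions are $x(k-i-y)$ and $y(j-x)$. The sum is at least
\[
\beta j-2xy\ \ge\ \frac{\beta(2j-\beta)}2\ >\ \frac{rd(j-i)}2.
\]
There are finitely many choices of $(\mathcal A,x,y)$, so \eqref{eq:kappa} follows.
\end{proof}

\subsection{Large rank: duality}

Write $V^{ns}$ and $P^{ns}$ for the spaces of $mr\times ns$ matrices with columns in $V$ and in $P$. Define
\[
\mathcal I=\{(M,\Lambda)\in V^{ns}\times P^{ns}: M\Lambda^T=0,\ \langle\Lambda,\gamma\circ M\rangle=0\text{ for all }\gamma\in\ft\}.
\]
The fiber of $\mathcal I$ over a matrix $M$ of rank $k$ is $\St(M)$.

\begin{lemma}\label{lem:irr}
Assume \eqref{eq:large}, and let $V$ be general. Then a general $M\in V^{ns}$ is regular. If $e>0$, then $\mathcal I$ is irreducible.
\end{lemma}

\begin{proof}
Let $\cH$ be the space of tuples $\mathbf H=(H_0,\dots,H_{n-1})\in\cF^n$ whose entries all lie in one coset of $\cB$. Each tuple can be written uniquely as $H_y=H_0+B(\gamma_{\cdot y})$ with $\gamma\in\ft$. So $\cH$ has dimension $h=kp+D$. A tuple defines a bilinear form on $V^{ns}\times P^{ns}$ by
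\[
\mathbf H(M,\Lambda)=\sum_{y,w}H_y\big(M_{\cdot(y,w)},\Lambda_{\cdot(y,w)}\big).
\]
This form has rank $s\sum_y\rank H_y$, and $\mathcal I$ is the common zero set of all these forms.

Consider the tuples with $\rank H_y=i_y$ whose common coset lies in $\bigcap_y\Sigma(i_y,d_y)$. By Lemma~\ref{lem:count}, they form a set of dimension at most
\[
\min_y\dim\Sigma(i_y,d_y)+\sum_yd_y\ \le\ \frac1n\sum_y\{\dim\Sigma(i_y,d_y)+nd_y\}\ \le\ s\sum_yi_y.
\]
The last inequality is strict if $e>0$ and some $i_y\ge1$. Put $\epsilon=1$ if $e>0$, and $\epsilon=0$ otherwise. We have shown that the forms in $\cH$ of rank $\rho\ge1$ have dimension at most $\rho-\epsilon$.

The left kernel of a form of rank $\rho$ has codimension $\rho$ in $V^{ns}$. Hence
\[
\dim\{(M,\mathbf H):\mathbf H\ne0,\ \mathbf H(M,\cdot)=0\}\le nsk-\epsilon.
\]
Let $\delta(M)=\dim\{\mathbf H\in\cH:\mathbf H(M,\cdot)=0\}$. It follows that, for $\delta\ge1$, the set $\{M:\delta(M)=\delta\}$ has codimension at least $\delta+\epsilon$. The fiber of $\mathcal I$ over $M$ has dimension $nsp-h+\delta(M)=e+\delta(M)$. A general $M$ has rank $k$ and $\delta(M)=0$, so it is regular.

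Now let $e>0$. The set $\mathcal I$ is cut out by $h$ equations, so each of its components has dimension at least $nsk+nsp-h=nsk+e$. The part of $\mathcal I$ over $\{\delta(M)\ge1\}$ has dimension at most $nsk+e-1$, and so contains no component. The rest is a vector bundle over a dense open subset of $V^{ns}$. Hence $\mathcal I$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemmas~\ref{lem:small} and~\ref{lem:irr}, it remains to prove rigidity under \eqref{eq:large} when $e>0$.

The rank $p$ is small in the sense of Lemma~\ref{lem:small}. Indeed, $mr-p>mr/2\ge m$, and $ns=k+q>2p$ gives $ns-p>ns/2\ge n$. So there is a dense open set $O'\subset\cR_p$ of rigid matrices of rank $p$.

Let $O\subset\cR_k$ be any dense open set of regular matrices of rank $k$ that have the properties in Lemma~\ref{lem:fiber}(a) and (b). For general $V$, the space $V^{ns}$ meets $O$ and the space $P^{ns}$ meets $O'$. The variety $\mathcal I$ contains all pairs $(M,0)$ and $(0,\Lambda)$. Thus $\{M\in O\}$ and $\{\Lambda\in O'\}$ are nonempty open subsets of $\mathcal I$. By irreducibility, they intersect. In other words, some $M\in O$ has a stress $\Lambda$ that is a rigid matrix of rank $p$.

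We show that this $M$ is rigid. Suppose $t\circ M\in\cR_k$. By Lemma~\ref{lem:fiber}(b), $t\circ M$ is regular of rank $k$. Scaling by $t$ is a linear automorphism that preserves $\cO_k$. So $t\circ M$ is a smooth point of $\cO_k$, and the scaling carries the tangent space at $M$ to the tangent space at $t\circ M$. Taking orthogonal complements and using Lemma~\ref{lem:fiber}(c), we find that $\Lambda/t$ is a stress of $t\circ M$. Hence $\rank(\Lambda/t)\le p$. Since $\Lambda$ is rigid, $t=\mathbf 1$.

The set $O$ may be taken inside any given dense open subset of $\cR_k$. So the constructible set of rigid matrices is dense, and it contains a dense open set.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}}\label{app:main}

For $k\ge\min(mr,ns)$, let $\cR_k$ be the space of all matrices. The polynomial map $(F,G)\mapsto FG^T$ has image $\cR_k$ over $\C$. A nonzero polynomial vanishes only on a null subset of the positive orthant. So any property of a general $M\in\cR_k$ holds for $M=FG^T$ at almost every parameter. Write $\Phi_k(\theta,F,G)=\theta\circ(FG^T)$.

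\paragraph{Parts (a) and (b).} We have $\Pi/t\propto(\theta/t)\circ M$. Theorem~\ref{thm:alg} gives the uniqueness in (a), and together with Lemma~\ref{lem:fiber}(b) it gives (b). When $e_k>0$, the map $\varphi:T\times\cR_k\to\cO_k$ is dominant and its general fiber is one point. Over $\C$, such a map is birational. The first component of its inverse is a rational function that is unchanged by rescaling the table, and it returns $\theta$.

\paragraph{Part (c).} Consider the parameters at which $F$ and $G$ have full rank and the differential of $\Phi_k$ has its maximal rank. They form an open set with null complement. At such a parameter, the differential of $(F,G)\mapsto FG^T$ has image of codimension $(mr-k)_+(ns-k)_+<D$. This image therefore contains $\gamma\circ M$ for some nonzero real $\gamma\in\ft$. So the kernel of $d\Phi_k$ contains a vector with nonzero $\theta$-component. By the constant rank theorem, the fibers of $\Phi_k$ are locally the slices of an analytic coordinate system. On each slice, $\theta$ is analytic and not constant. This proves (c).

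\paragraph{Part (d).} We claim that
\begin{equation}\label{eq:grow}
\cR_k\not\subset\cO_l\qquad\text{whenever } l\le k^*\text{ and }k>l.
\end{equation}
By Lemma~\ref{lem:fiber}, $\cO_l$ has positive codimension and is smooth at a general $M\in\cR_l$. Suppose $\cR_{l+1}\subset\cO_l$. Then $\cO_l$ contains the line $M+\C K$ for every matrix $K$ of rank one. Its tangent space at $M$ is then the whole matrix space, a contradiction. This proves \eqref{eq:grow}.

If $k>k^*$, it follows that $FG^T\notin\cO_{k^*}$ for almost every parameter. The variety $\cO_{k^*}$ is a $T$-invariant cone that contains $\cR_{k^*}$. So no $\Pi/t$ has rank at most $k^*$. \qed

\paragraph{Corollary~\ref{cor:iff}.} Condition (ii) says that $e_k>0$. Assume this, and let $E_l$ be the exceptional set of Theorem~\ref{thm:main} for $l$ classes. Take observationally equivalent parameters in $\Theta_k\setminus E_k$ and $\Theta_l\setminus E_l$. Part (d) gives $l\le k^*$. Part (a) then shows that both values of $\theta$ are the unique minimizer of $\rank(\Pi/t)$.

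Conversely, let null sets $E_l$ be given. Suppose $e_k<0$, and use the coordinates from part (c). By Fubini's theorem, almost every slice meets $E_k$ in a null set. Such a slice contains two points outside $E_k$ with different values of $\theta$. So (i) fails.

Suppose $e_k=0$, which implies $k<\min(mr,ns)$. Enlarge $E_{k+1}$ by the null set on which $\rank(FG^T)\le k$. Choose $\xi_0\in\Theta_k$ with $FG^T$ regular of rank $k$. Then $\Phi_k$ is a submersion at $\xi_0$, so we can complete it to local coordinates $(\Phi_k,\eta)$. Appending columns $f$ and $g$ to $F$ and $G$ gives
\[
\Phi_{k+1}(\xi,f,g)=\Phi_k(\xi)+\theta\circ(fg^T),
\]
and $(\Phi_{k+1},\eta,f,g)$ are local coordinates near $(\xi_0,0,0)$. By Fubini's theorem, there are a value of the first two coordinates and small positive $f,g$ such that the corresponding parameters in $\Theta_k$ and $\Theta_{k+1}$ avoid $E_k$ and $E_{k+1}$. These parameters give the same $\Pi$. The rank of $\Pi/\theta$ is at most $k$ for the first and is $k+1$ for the second. So their values of $\theta$ differ, and (i) fails. \qed

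\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

By \eqref{eq:grow}, almost every parameter has $\Pi\notin\cO_l$ for all $l\le\min(k-1,k^*)$. These sets are closed, so $Q_l/N$ is bounded away from zero with probability tending to one. This proves (b), and it rules out $\widehat k<k$ in (a).

Let $k\le k^*$. The birational map $\varphi$ is an isomorphism over a dense open subset of $\cO_k$, which can be taken invariant under $T$ and under rescaling. It is defined over $\R$. Hence, for almost every parameter, the tables $t\circ M$ in the definition of $Q_k$ form a real analytic manifold near $\Pi$, with coordinates $(t,M)$. Near $\Pi$ this manifold coincides with $\Phi_k(\Theta_k)$, because $(F,G)\mapsto FG^T$ is a submersion onto the matrices of rank $k$.

For a table $x$, put $\Psi x=\sum_{\text{cells}}\psi\,x$. The linear map $\Psi$ is onto $\R^{pq}$. Its kernel is the tangent space of $\cR_k$ at $\Pi/\theta$, scaled by $\theta$. A change $\gamma\in\R^D$ in $\log\theta$ moves the table in the direction $\gamma\circ\Pi$, and $\Psi(\gamma\circ\Pi)=\Gamma\gamma$. So the tangent vectors of the manifold with $\log\theta$-component $\gamma$ are exactly the solutions of $\Psi x=\Gamma\gamma$. Regularity gives $\rank\Gamma=D$. The matrix $\Omega=\Psi\operatorname{diag}(\Pi)\Psi^T$ is positive definite.

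Let $\Delta=\widehat\Pi-\Pi=O_p(N^{-1/2})$. Near $\Pi$, weighted least squares projection onto the manifold is unique and smooth. To first order, it minimizes $\sum(\Delta-x)^2/\Pi$ over tangent vectors $x$. For fixed $\gamma$, the minimum subject to $\Psi x=\Gamma\gamma$ is
\[
(\bar\psi-\Gamma\gamma)^T\Omega^{-1}(\bar\psi-\Gamma\gamma),\qquad\bar\psi=\Psi\Delta.
\]
Since $\Psi\Pi=0$, the vector $\bar\psi$ is the sample mean of $\psi$, and $\sqrt N\,\bar\psi\xrightarrow{d}\mathcal N(0,\Omega)$. Minimizing over $\gamma$ shows that $Q_k\xrightarrow{d}\chi^2_{pq-D}$, so $\Pr(\widehat k=k)\to1$. It also shows that $\log\widehat\theta$ is asymptotically linear with influence function
\[
(\Gamma^T\Omega^{-1}\Gamma)^{-1}\Gamma^T\Omega^{-1}\psi.
\]
This function has the stated covariance. It is a gradient of $\log\theta$, since summing it against a tangent vector returns that vector's component $\gamma$.

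Each of its coordinates has the form $\psi^T\Omega^{-1}\Gamma\lambda$ with $\lambda\in\R^D$. The table $x$ obtained by multiplying this function by $\Pi$, cell by cell, has total mass zero and satisfies $\Psi x=\Gamma\lambda$. So each coordinate is a score of the model, and the gradient is the efficient one. \qed

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}

(a) We first show that, for fixed $t\ne\mathbf 1$ in $T$, a general $M\in\cR_k$ has $t\circ M\notin\cR_k$. Otherwise scaling by $t$ maps the irreducible variety $\cR_k$ onto itself. It then preserves the singular locus $\cR_{k-1}$ and, by iteration, $\cR_1$. Applying it to the matrix of ones shows that $t$ has rank one. Hence $t=\mathbf 1$, a contradiction.

Let $M_x=F_xG_x^T$, and let $C_x$ be the set of $t\in T\setminus\{\mathbf 1\}$ such that $t\circ M_{x'}\in\cR_k$ for all $x'\le x$. Given $M_1,\dots,M_x$, choose a point in each irreducible component of $C_x$. Almost every $M_{x+1}$ excludes all these points. It therefore lowers the dimension of the set, unless the set is already empty. Since $\dim C_0=D$, Fubini's theorem shows that $C_{D+1}$ is empty for almost every parameter.

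(b) If $k\ge\min(mr,ns)$, the map $(F,G)\mapsto FG^T$ is a submersion onto the space of all matrices wherever $F$ and $G$ have full rank. So for every $\theta'$ near $\theta$, each matrix $\Pi_x/\theta'$ has a positive factorization with $k$ classes. \qed

\end{document}
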